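\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\Bad}{\Sigma^{\mathrm{bad}}}
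\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\title{A Short Proof of the Nagata--Biran--Szemberg Bound for Nodal Linear Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be an ample divisor on a smooth projective surface such that $|\nu H|$ contains an integral curve with an ordinary node. Bruce, under additional hypotheses, and then Ito proved that the Seshadri constant of $H$ at $r\geq\nu^2H^2$ very general points is maximal. We give a short, self-contained proof. One explicit substitution at the node turns a section with prescribed multiplicities into a Laurent polynomial that has these multiplicities and is supported in a triangle. We divide this polynomial by a power of a binomial and count roots in one variable. The argument needs no semistable models, theta functions, Newton--Okounkov bodies, or lattice point counts.
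\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

How singular can a plane curve $C$ of degree $d$ be at $r$ very general points $p_1,\ldots,p_r$? Nagata's work on Hilbert's 14th problem led him to predict that
\[
\sum_{i=1}^{r}\mult_{p_i}(C)<d\sqrt{r}
\]
whenever $r\geq10$, and he proved this when $r$ is a square \cite{nagata59}.

The question makes sense on any polarized surface. Let $X$ be a smooth projective connected surface over an uncountable algebraically closed field $\KK$, and let $H$ be an ample divisor with $h\coloneqq\langle H^2\rangle$. Write $\Conf_r(X)$ for the variety of ordered $r$-tuples of distinct points of $X$. For $\pp\in\Conf_r(X)$, let $X_{\pp}$ be the blow-up at these points and $E=E_1+\cdots+E_r$ its exceptional divisor.

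\begin{definition}
The \emph{multipoint Seshadri constant} $\varepsilon(X,H;\pp)$ is the supremum of the real numbers $\lambda\geq0$ for which $H-\lambda E$ is nef on $X_{\pp}$.
\end{definition}

A nef class has nonnegative square \cite{kleiman66}, so $\varepsilon(X,H;\pp)\leq\sqrt{h/r}$. Intersecting with the $E_i$ and with strict transforms shows that equality holds exactly when
\begin{equation}\label{eq:goal}
\sum_{i=1}^{r}\mult_{p_i}(C)\leq\sqrt{\frac{r}{h}}\,\langle H\cdot C\rangle
\qquad\text{for every curve $C\subset X$.}
\end{equation}
The following conjecture, stated over the complex numbers in \cite[Conj.~2.1]{SS04}, predicts how many points are needed.

\begin{conjecture}[Nagata--Biran--Szemberg]\label{con:NBS}
If $|\nu H|$ contains a smooth connected curve of positive genus and $r\geq\nu^2h$, then $\varepsilon(X,H;\pp)=\sqrt{h/r}$ for very general $\pp\in\Conf_r(X)$.
\end{conjecture}

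In October 2026 OpenAI released proofs of Nagata's conjecture \cite{openAI-P2} and of maximality on every polarized surface for large $r$ \cite{openAI-NB}. Bruce reached the threshold $\nu^2h$ in characteristic zero when $|\nu H|$ contains an integral curve whose only singularity is an ordinary node that is not a basepoint \cite[Thm.~A]{bruce26}. Ito then gave a second proof, through Newton--Okounkov bodies, which works in every characteristic and asks only for an integral curve with a node \cite[Thm.~7.2]{ito26}. The purpose of this note is to give a simpler proof than either.

\subsection{Main Results}

We prove Bruce's theorem under Ito's weaker hypotheses on the field and the curve. The characteristic is arbitrary, the curve may have other singularities, and the node may be a basepoint.

\begin{theoremalpha}\label{thm:A}
Let $X$ be a smooth projective connected surface over $\KK$, and let $H$ be an ample divisor with $h=\langle H^2\rangle$. Suppose that $|\nu H|$ contains an integral curve with an ordinary node, for some integer $\nu\geq1$. Then for each integer $r\geq\nu^2h$ there is a countable union $\Bad\subset\Conf_r(X)$ of proper closed subsets such that
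\[
\varepsilon(X,H;\pp)=\sqrt{\frac{h}{r}}
\qquad\text{for all $\pp\in\Conf_r(X)\setminus\Bad$.}
\]
\end{theoremalpha}

A nodal cubic in $\PP^2$ gives the non-strict form of Nagata's inequality for $r\geq9$. We do not address the cases of Conjecture~\ref{con:NBS} in which no nodal curve is available.

Theorem~\ref{thm:A} follows from a vanishing statement that holds for every divisor and all multiplicities, with no ampleness assumption.

\begin{theoremalpha}\label{thm:B}
Let $B\subset X$ be an integral curve with an ordinary node and with $b\coloneqq\langle B^2\rangle\geq1$. Let $r\geq b$, let $L$ be a divisor on $X$, and let $\mm\in\ZZ_{\geq0}^r$ satisfy
\[
\sum_{i=1}^{r}m_i>\sqrt{\frac{r}{b}}\,\langle L\cdot B\rangle .
\]
Let $\Sigma_{L,\mm}\subset\Conf_r(X)$ be the set of $\pp$ for which some nonzero section of $L$ vanishes to order at least $m_i$ at every $p_i$. Then $\Sigma_{L,\mm}$ is a proper closed subset.
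\end{theoremalpha}

\subsection{Approach of the Proof}

The proof makes two reductions and then counts the roots of a polynomial.

\subsubsection{First Reduction: From General Points to One Configuration}
The set $\Sigma_{L,\mm}$ is cut out by minors. It is therefore enough to write down one configuration outside it, and we may do so over an extension field. We use the fraction field of $\KK[[s,t]]$.

\subsubsection{Second Reduction: From a Section to a Laurent Polynomial}
Choose a non-integer rational number $\sigma$ slightly larger than $\sqrt{rb}$. Let $c$ and $Q$ be its integer and fractional parts, and put $P=b-Q$. In formal coordinates at the node with $B=\{xy=0\}$, substitute
\[
x=t^{e/P}\,v,\qquad y=t^{e/Q}\,\frac{1+su}{v},
\]
where the integer $e$ clears denominators. Our configuration is the image of any $r$ distinct points on the curve $u=v^c$ in the torus. Given a section with multiplicities $\mm$ there, we make the substitution and keep the lowest coefficient, first in $t$ and then in $s$. This is a Laurent polynomial $G(u,v)$ with multiplicities at least $\mm$. Intersecting with $B$ confines the exponents of $G$ to a triangle (Lemma~\ref{lem:node} and Proposition~\ref{prop:substitution}).

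\subsubsection{Counting Roots}
Let $(u-v^c)^n$ be the largest power of $u-v^c$ dividing $G$, and restrict the quotient to $u=v^c$. Counting its roots gives
\[
\sum_{i=1}^{r}(m_i-n)\leq\frac{\sigma}{b}\bigl(\langle L\cdot B\rangle-n\sigma\bigr).
\]
Since $\sigma^2\geq rb$, the terms involving $n$ can be dropped (Lemma~\ref{lem:roots}). Letting $\sigma$ tend to $\sqrt{rb}$ gives Theorem~\ref{thm:B}.

\subsection{Relation to Prior Work}

Theorem~\ref{thm:A} is not new, and each of our three steps has a predecessor.

\subsubsection{Weights at a Node}
Varying the relative weight of the two branches of a node is the idea of \cite[\S~3]{openAI-NB}, where it is traced to \cite{CFKLRS17}. Lemma~\ref{lem:node} is the resulting quadrilateral bound on initial exponents, written in other coordinates; see \cite[Prop.~5.1]{ito26} and \cite[Prop.~1.8]{LU26}. Its proof is essentially the one in the latter reference. The passage from the quadrilateral to a triangle is a compression in the sense of \cite[\S~4]{ito26}, and can also be viewed as a mutation of polygons \cite{ACGK12}.

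\subsubsection{Specialization and Interpolation}
Reducing to the injectivity of a jet map on a torus follows \cite{openAI-P2,tevelev26,bruce26}, and our triangle is that of \cite{tevelev26,bruce26} up to translation and shear. Points over a valued field are used in \cite{kalinin17,bruce26}. For the plane, Matsumoto specializes a minor built from formal theta series with respect to two parameters in turn \cite{matsumoto26}. He finishes by polynomial division at collinear points \cite[Prop.~2.4]{matsumoto26}, with antecedents in \cite[\S~4.1]{openAI-P2} and \cite[App.~B]{ito26}. Lemma~\ref{lem:roots} is a variant of that step, in which two additive degree functions replace the estimates on slices.

\subsubsection{What Is Simpler}
Bruce's proof uses deformation to the normal cone, a semistable model, tropical moments, a collision of fat points, and a comparison of staircases. It treats $r=\nu^2h$ by a separate argument.

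Ito's proof is the simplest earlier one that we know, and the closest to ours. It expresses Seshadri constants through asymptotic jet separation and extends them to graded linear series and convex bodies. It then proves a comparison theorem for Newton--Okounkov bodies, using Khovanskii's theorem on semigroups. The comparison is applied at the node and again at each compression, until the polygon of a weighted projective plane is reached. Since the goal is to separate jets, the exponents must be shown to fill these polygons asymptotically. The same is true in \cite{LU26}.

Our contribution is the observation that one can follow a \emph{single section} through a \emph{single substitution}. Only an upper bound on its exponents is then needed. We never choose a basis of a linear series, compute a dimension or a volume, or degenerate the surface. The root count takes the place of the last compression and of the toric calculation. It is exact in each degree, and it covers unequal multiplicities and the case $r=b$ with no extra work.

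\subsection*{Conventions}
The field $\KK$ is algebraically closed and uncountable, of any characteristic. A curve is a nonzero effective divisor, and $\langle D\cdot D'\rangle$ is the intersection number. An ordinary node of $B$ is a point at which $B$ has equation $xy=0$ in suitable formal coordinates on $X$. The support of $\sum a_{jk}u^jv^k$ is the set of $(j,k)$ with $a_{jk}\neq0$. We write $a_+=\max\{a,0\}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Initial Terms at a Node}\label{sec:node}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we bound the initial exponents of a section at the node. This is the only place where the global geometry of $B$ enters.

Throughout Sections~\ref{sec:node}--\ref{sec:roots}, let $B$, $b$, $r$, and $L$ be as in Theorem~\ref{thm:B}, and let $o$ be an ordinary node of $B$. Fix a rational number $\sigma>b$ that is not an integer, and set
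\[
c\coloneqq\lfloor\sigma\rfloor,\qquad Q\coloneqq\sigma-c,\qquad P\coloneqq b-Q,\qquad d\coloneqq\frac{\langle L\cdot B\rangle}{b}.
\]
Thus $0<Q<1$ and $0<P<b\leq c$, while $P+Q=b$ and $c+Q=\sigma$. Define
\[
\sT\coloneqq\left\{(j,k)\in\RR^2\;\middle|\; j\geq0,\quad Pj+k\leq Pd,\quad Qj-k\leq Qd\right\}.
\]
For $d>0$ this is the triangle with vertices $(0,Pd)$, $(0,-Qd)$, and $(d,0)$.

Choose formal coordinates $x,y$ at $o$ with $B=\{xy=0\}$, and trivialize $L$ near $o$. This makes $V\coloneqq H^0(X,L)$ a subspace of $\KK[[x,y]]$. Give $x$ weight $1/P$ and $y$ weight $1/Q$. An \emph{initial monomial} of a nonzero power series is any monomial of least weight among those occurring in it.

\begin{lemma}\label{lem:node}
If $x^{\alpha}y^{\beta}$ is an initial monomial of a nonzero $f\in V$, then $(\min\{\alpha,\beta\},\,\alpha-\beta)\in\sT$.
\end{lemma}

\begin{proof}
Write the divisor of $f$ as $nB+C$, where $C\geq0$ does not contain $B$. Then $f=(xy)^ng$, with $g\in\KK[[x,y]]$ a local equation of $C$. The local intersection number of $C$ and $B$ at $o$ is at most the global one, so
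\[
\ord_x g(x,0)+\ord_y g(0,y)\leq\langle C\cdot B\rangle=P(d-n)+Q(d-n).
\]
Hence $g$ contains a power of $x$ with exponent at most $P(d-n)$, or a power of $y$ with exponent at most $Q(d-n)$. In either case it contains a monomial of weight at most $d-n$. Therefore $(\alpha,\beta)=(n+\alpha',n+\beta')$, where $\alpha',\beta'\geq0$ and
\[
\frac{\alpha'}{P}+\frac{\beta'}{Q}\leq d-n.
\]
Put $j=\min\{\alpha,\beta\}$ and $k=\alpha-\beta=\alpha'-\beta'$. Using $j\leq n+\beta'$ in the first line below, $j\leq n+\alpha'$ in the second, and $Q<1$ in both, we get
\begin{align*}
Pj+k&\leq Pn+P\beta'+\alpha'\leq Pn+P\left(\frac{\beta'}{Q}+\frac{\alpha'}{P}\right)\leq Pd,\\
Qj-k&\leq Qn+(Q-1)\alpha'+\beta'\leq Qn+\beta'\leq Qd.\qedhere
\end{align*}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Specialization to a Torus}\label{sec:substitution}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

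We now construct the configuration, and turn a section vanishing on it into a Laurent polynomial.

Let $R=\KK[[s,t]]$, let $K$ be its fraction field, and let $A=\KK[u,v^{\pm1}]$. Fix an integer $e\geq1$ such that $e/P$ and $e/Q$ are integers. Consider the continuous $R$-algebra homomorphism
\[
\theta\colon\KK[[s,t,x,y]]\longrightarrow A[[s,t]],\qquad
x\longmapsto t^{e/P}\,v,\qquad y\longmapsto t^{e/Q}\,\frac{1+su}{v}.
\]
Choose distinct $\xi_1,\ldots,\xi_r\in\KK^{\times}$. Let $\zeta_i$ be the point $(u,v)=(\xi_i^c,\xi_i)$, with maximal ideal $\mfm_i\subset A$. Applying $\theta$ and then evaluating at $\zeta_i$ gives a local homomorphism $\cO_{X,o}\to R$, and hence a point $q_i\in X(K)$. This homomorphism extends uniquely to the completion, where it sends $x$ to $t^{e/P}\xi_i$. So the $q_i$ are distinct.

\begin{example}
Take a nodal plane cubic and $r=10$, so that $b=9$. The choice $\sigma=19/2$ satisfies $\sigma^2\geq rb$ and gives $c=9$, $Q=1/2$, and $P=17/2$. With $e=17$, the points $q_i$ have formal coordinates
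\[
(x,y)=\left(t^2\xi_i,\;t^{34}(\xi_i^{-1}+s\xi_i^{8})\right).
\]
The next two results show that every plane curve $C$ over $K$ satisfies $\sum_i\mult_{q_i}(C)\leq\frac{19}{6}\deg(C)$.
\end{example}

\begin{proposition}\label{prop:substitution}
Suppose a nonzero $F\in H^0(X_K,L)$ vanishes to order at least $m_i$ at $q_i$ for every $i$. Then some nonzero $G\in A$ with support in $\sT$ vanishes to order at least $m_i$ at $\zeta_i$ for every $i$.
\end{proposition}

\begin{proof}
We have $H^0(X_K,L)=V\otimes_{\KK}K$. After clearing denominators we may assume $F\in V\otimes_{\KK}R$, so that
\[
F=\sum_{l,n\geq0}s^lt^nf_{l,n}\in\KK[[s,t,x,y]]\qquad\text{with $f_{l,n}\in V$.}
\]
We show that every coefficient of $\theta(F)\in A[[s,t]]$ has the required multiplicities, and that one of them is nonzero and supported in $\sT$.

\textit{Multiplicities.} Fix $i$ with $m_i\geq1$ and put $A_i=A/\mfm_i^{m_i}$. As $A_i$ is finite-dimensional, we have $A_i[[s,t]]=A_i\otimes_{\KK}R\subset A_i\otimes_{\KK}K$. So $\theta$ induces a $K$-morphism $\Spec(A_i\otimes_{\KK}K)\to X_K$. Its source is a fat point that maps to $q_i$ and whose maximal ideal has zero $m_i$-th power. Hence $F$ pulls back to zero. This pullback is the image of $\theta(F)$ in $A_i[[s,t]]$, so every coefficient of $\theta(F)$ lies in $\mfm_i^{m_i}$.

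\textit{The Lowest Power of $t$.} Give $s$ weight $0$ and $t$ weight $1/e$. Then $\theta$ sends a monomial of weight $\omega$ to $t^{e\omega}$ times an element of $A[s]$. Let $\omega$ be the least weight occurring in $F$, and let $F_0$ be the sum of the terms of $F$ of that weight. If $s^lt^nx^{\alpha}y^{\beta}$ occurs in $F_0$, then $x^{\alpha}y^{\beta}$ is an initial monomial of $f_{l,n}$, so Lemma~\ref{lem:node} applies to it. Also $n$ is determined by $\alpha$ and $\beta$, so setting $t=1$ in $F_0$ causes no cancellation.

With $j=\min\{\alpha,\beta\}$ and $k=\alpha-\beta$, the monomial $x^{\alpha}y^{\beta}$ equals $x^k(xy)^j$ if $k\geq0$, and $y^{-k}(xy)^j$ if $k<0$. Grouping terms according to $k$ gives a finite sum
\[
F_0\big|_{t=1}=\sum_{k\geq0}x^k\varphi_k(xy)+\sum_{k<0}y^{-k}\varphi_k(xy).
\]
Here the polynomials $\varphi_k\in\KK[[s]][z]$ are not all zero, and $(\deg\varphi_k,k)\in\sT$ whenever $\varphi_k\neq0$. The coefficient of $t^{e\omega}$ in $\theta(F)$ is therefore
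\begin{equation}\label{eq:lowest}
\sum_{k}v^k\,(1+su)^{(-k)_+}\,\varphi_k(1+su).
\end{equation}

\textit{The Lowest Power of $s$.} If $\varphi_k\neq0$, then $\varphi_k(1+su)$ is a nonzero polynomial in $u$ of degree $\deg\varphi_k$. Its lowest term in $s$ thus has the form $s^{l_k}\psi_k(u)$, with $0\neq\psi_k\in\KK[u]$ and $\deg\psi_k\leq\deg\varphi_k$. The factor $(1+su)^{(-k)_+}$ is $1$ modulo $s$, so it leaves this lowest term unchanged. Let $l$ be the least of the $l_k$. The coefficient of $s^l$ in \eqref{eq:lowest} is
\[
G=\sum_{k\,:\,l_k=l}v^k\psi_k(u)\neq0.
\]
If $u^jv^k$ occurs in $G$, then $0\leq j\leq\deg\varphi_k$. Since $(\deg\varphi_k,k)\in\sT$, it follows that $(j,k)\in\sT$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Interpolation on a Binomial Curve}\label{sec:roots}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

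All the points $\zeta_i$ lie on the smooth curve $u=v^c$. We use this curve to bound the multiplicities of a polynomial supported in $\sT$.

\begin{lemma}\label{lem:roots}
Assume $\sigma^2\geq rb$. If a nonzero $G\in A$ with support in $\sT$ vanishes to order at least $m_i$ at $\zeta_i$ for every $i$, then $\sum_i m_i\leq\sigma d$.
\end{lemma}

\begin{proof}
For a nonzero element of $A$, let $\deg_1$ and $\deg_2$ be the maxima of $Pj+k$ and of $Qj-k$ over its support. These are weighted degrees, so they add under multiplication. By hypothesis $\deg_1G\leq Pd$ and $\deg_2G\leq Qd$. Since $c>P$, we have $\deg_1(u-v^c)=c$ and $\deg_2(u-v^c)=Q$.

Write $G=(u-v^c)^nG'$, where $G'\in A$ is not divisible by $u-v^c$, and put $d_1=\deg_1G'$ and $d_2=\deg_2G'$. Then
\[
d_1+d_2\leq(P+Q)d-n(c+Q)=bd-n\sigma.
\]
Each $(j,k)$ in the support of $G'$ satisfies $0\leq bj=(Pj+k)+(Qj-k)\leq d_1+d_2$. As $c-P=\sigma-b>0$, it follows that
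\[
-d_2\;\leq\;k-Qj\;\leq\;k+cj\;=\;(Pj+k)+(\sigma-b)j\;\leq\;d_1+\frac{\sigma-b}{b}(d_1+d_2).
\]
So the exponents of the nonzero Laurent polynomial $G'(v^c,v)$ lie in an interval of length $\frac{\sigma}{b}(d_1+d_2)$. This length bounds the number of its roots in $\KK^{\times}$, counted with multiplicity.

The binomial $u-v^c$ vanishes to order exactly one at $\zeta_i$. Hence $G'$ vanishes to order at least $m_i-n$ at $\zeta_i$, and so does $G'(v^c,v)$ at $\xi_i$. Therefore
\[
\sum_{i=1}^{r}m_i-nr\;\leq\;\frac{\sigma}{b}(bd-n\sigma)\;=\;\sigma d-n\frac{\sigma^2}{b}\;\leq\;\sigma d-nr.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Main Results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The jet evaluation maps
\[
H^0(X,L)\longrightarrow\bigoplus_{i=1}^{r}\cO_X(L)\otimes\cO_{X,p_i}/\mfm_{p_i}^{m_i}
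\]
are the fibers of a map of vector bundles on $\Conf_r(X)$, whose target is a sum of pullbacks of bundles of principal parts of $L$. The set $\Sigma_{L,\mm}$ is the locus where this map fails to be injective. It is thus cut out by minors, compatibly with field extension. To see that it is proper, it suffices to find one point of $\Conf_r(X)(K)$ at which the map is injective.

Choose a non-integer rational number $\sigma>\sqrt{rb}$ so close to $\sqrt{rb}$ that
\[
\sum_{i=1}^{r}m_i>\frac{\sigma}{b}\langle L\cdot B\rangle=\sigma d.
\]
Since $r\geq b$ we have $\sigma>b$, so Section~\ref{sec:substitution} provides a configuration $\qq=(q_1,\ldots,q_r)$. By Proposition~\ref{prop:substitution} and Lemma~\ref{lem:roots}, a nonzero section in the kernel at $\qq$ would force $\sum_i m_i\leq\sigma d$. Hence the map is injective at $\qq$.
\end{proof}

The last step uses two classical facts. The group of divisors on $X$ modulo numerical equivalence is finitely generated (the N\'eron--Severi theorem; see \cite[Ex.~V.1.7]{hartshorne77}). A divisor numerically equivalent to an ample divisor is ample (by the Nakai--Moishezon criterion \cite[Thm.~V.1.10]{hartshorne77}).

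\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $B\in|\nu H|$ be the nodal curve. Then $b=\nu^2h\leq r$, and $\sqrt{r/b}\,\langle L\cdot B\rangle=\sqrt{r/h}\,\langle L\cdot H\rangle$ for every divisor $L$. Choose a countable group $\Lambda$ of divisors that contains $H$ and represents every numerical class. Let $\Bad$ be the union of the sets $\Sigma_{L,\mm}$ with $L\in\Lambda$ and $\sum_i m_i>\sqrt{r/h}\,\langle L\cdot H\rangle$. By Theorem~\ref{thm:B} this is a countable union of proper closed subsets.

Fix $\pp\notin\Bad$. By construction, the inequality in \eqref{eq:goal} holds for every curve linearly equivalent to a member of $\Lambda$. Now let $C$ be any curve, choose $L\in\Lambda$ numerically equivalent to $C$, and let $n\geq1$. The divisor $H+n(L-C)$ is ample, so $a(H+n(L-C))$ is linearly equivalent to an effective divisor $D$ for some $a\geq1$. The curve $anC+D$ is then linearly equivalent to $a(H+nL)\in\Lambda$, and so
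\[
an\sum_{i=1}^{r}\mult_{p_i}(C)\leq\sum_{i=1}^{r}\mult_{p_i}(anC+D)\leq a\sqrt{\frac{r}{h}}\,\bigl(h+n\langle H\cdot C\rangle\bigr).
\]
Dividing by $an$ and letting $n\to\infty$ proves \eqref{eq:goal} for $C$. Hence $\varepsilon(X,H;\pp)=\sqrt{h/r}$.
\end{proof}

\end{document}
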